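\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\Hw}{\mathcal{H}_{w,h}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\title[Sharp counting function estimates]{Sharp counting function estimates \\ for coherent frames}
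\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Beurling density, coherent system, counting function, frame, IN group, Riesz basis}

\begin{document}

\begin{abstract}
We determine how much localization is needed for the counting function estimates for coherent frames on unimodular amenable groups. Among weighted $L^2$-conditions on a matrix coefficient, the exact threshold is the volume of double cosets. Below it, a generic vector generates an almost orthonormal Riesz basis whose index set has upper density zero. In particular, the density theorem holds for all vectors if and only if the group is an IN group. On groups of polynomial growth, we raise the exponent of the error term from $\alpha\delta/(\alpha+\delta)$ to $\min\{\alpha,\delta\}$, and we show that the new exponent is optimal for Gabor frames.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a second countable unimodular group with Haar measure $\mu$, and let $(\pi,\Hpi)$ be an irreducible, square-integrable projective representation of $G$ with formal degree $d_\pi$. A vector $g\in\Hpi$ and a discrete set $\Lambda\subseteq G$ determine the \emph{coherent system} $\pi(\Lambda)g=\{\pi(\lambda)g:\lambda\in\Lambda\}$. It is a \emph{frame} with bounds $0<A\le B<\infty$ if
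\[
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2\le B\|f\|^2,\quad f\in\Hpi .
\]
When $G$ is amenable and $g$ is suitably localized, the index set of a frame obeys the density condition
\begin{equation}\label{eq:density}
D^-(\Lambda):=\liminf_{n\to\infty}\inf_{x\in G}\frac{\#(\Lambda\cap xK_n)}{\mu(K_n)}\ge d_\pi ,
\end{equation}
where $(K_n)$ is a strong F\o lner sequence; see \cite{FGHKR,MR,CV,EV1,ER}. Papageorgiou and van Velthoven \cite{PV} refined \eqref{eq:density} to an estimate of the counting function $\#(\Lambda\cap xK_n)$ with an explicit error term. To describe their hypothesis, fix a compact symmetric unit neighborhood $Q$ and write
\[
V_gh(x)=\langle h,\pi(x)g\rangle,\qquad M_QF(x)=\sup_{q\in Q}|F(xq)|.
\]
The estimate \cite[Theorem 1.1]{PV} assumes $M_QV_gg\in L^2(G)$, and \cite[Theorem 1.2]{PV} gives a rate on groups of polynomial growth.

The purpose of this paper is to find the optimal form of both the hypothesis and the rate. The hypothesis turns out to be governed by the \emph{double coset volume}
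\[
\omega(x):=\mu(QxQ)/\mu(Q),\quad x\in G.
\]
This function is bounded exactly when $G$ is an \emph{IN group}, that is, when $G$ has a compact unit neighborhood invariant under all conjugations. We begin with the general estimate.

\begin{theorem}\label{thm:general}
Let $\pi(\Lambda)g$ be a frame for $\Hpi$. There is $C>0$, depending only on $g$, $Q$ and the frame bounds, such that for all unit vectors $h\in\Hpi$ and compact sets $K\subseteq G$,
\[
\inf_{x\in G}\#(\Lambda\cap xK)\ge d_\pi\big(\mu(K)-C\min\{I(K),I'(K)\}\big),
\]
where
\[
I(K):=\int_G|M_QV_gh(u)|^2\,\mu(Ku\cap K^cQ)\,d\mu(u),\quad
I'(K):=\int_G|V_gh(u)|^2\,\mu\big((Ku\setminus K)Q\big)\,d\mu(u).
\]
For any strong F\o lner sequence $(K_n)$, we have $I(K_n)=o(\mu(K_n))$ if $M_QV_gh\in L^2(G)$, and $I'(K_n)=o(\mu(K_n))$ if $\int_G|V_gh|^2\,\omega\,d\mu<\infty$.
\end{theorem}

The estimate with $I$ and $h=g/\|g\|$ is \cite[Theorem 1.1]{PV}. Our proof uses the same projection argument, which goes back to \cite{NO,ACNS}; see also \cite{MR}. The additions are the free test vector $h$ and the term $I'$, which involves no maximal function.

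Our main result is that neither of the two localization conditions in Theorem \ref{thm:general} can be relaxed. By a \emph{weight} we mean a measurable, locally bounded, submultiplicative function $w:G\to[1,\infty)$. For a unit vector $h$, we consider the Banach space
\[
\Hw:=\Big\{g\in\Hpi:\|g\|_w^2:=\int_G|V_gh|^2\,w\,d\mu<\infty\Big\}.
\]

\begin{theorem}\label{thm:threshold}
Let $G$ be amenable, and let $w$ and $h$ be such that $\Hw\neq\{0\}$.
\begin{enumerate}[(i)]
\item The density condition \eqref{eq:density} holds for all frames $\pi(\Lambda)g$ with $g\in\Hw$ if and only if $\omega\lesssim w$. In particular, it holds for all coherent frames if and only if $G$ is an IN group.
\item If $\omega\lesssim w$ fails, then every $g$ in a residual subset of $\Hw$ has the following property: for each $\varepsilon>0$, there is a set $\Lambda$ of upper density $D^+(\Lambda)=0$ such that $\pi(\Lambda)g$ is a Riesz basis for $\Hpi$ with $B/A\le1+\varepsilon$.
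\item If $G$ is not an IN group, then the property in (ii) holds for some vector $g$ satisfying $M_QV_gf\in L^p(G)$ for all $p>2$ and all $f\in\Hpi$.
\end{enumerate}
\end{theorem}

Whether localization is needed for \eqref{eq:density} was asked in \cite[Question 10]{V}. It is known to be unnecessary on IN groups \cite{ER}. Belti\c t\u a and van Velthoven \cite{BV} recently constructed frames with $D^-(\Lambda)=0$ on simply connected unimodular solvable Lie groups of exponential growth. Their argument needs a nonunimodular subgroup, so it does not apply to groups of polynomial growth, a case mentioned as open in \cite{BoV}. Theorem \ref{thm:threshold} decides the question for every unimodular amenable group. It also replaces frames by Riesz bases and lower density by upper density, and it locates the precise amount of localization at which the failure occurs.

The proof of Theorem \ref{thm:threshold} builds on the storage mechanism of Oussa \cite{O}: a small multiple of $\pi(u)^{-1}f$ is added to the generator, and $f$ is recovered from many points of a small right translate $Uu$. An earlier device of this kind, for translates in $L^p$, appears in \cite{FOSZ}. Oussa uses the mechanism to obtain highly redundant near-Parseval frames, for exponential solvable and semisimple groups among others. His main theorems do not address density or localization, although we expect that frames of density zero on nilpotent groups could be extracted from his construction. We add three ingredients. The first is that $Uu$ has room for about $\omega(u)$ separated points. The second is a paving argument showing that a fixed proportion of them can be used, which gives the exact threshold. The third is an inductive step that preserves the Riesz property.

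We next turn to the rate. Let $G$ have polynomial growth, let $d$ be a periodic metric with balls $B_r$ (see Section \ref{sec:metric}), and put $w_\alpha(x)=(1+d(x,e))^\alpha$.

\begin{theorem}\label{thm:rate}
Suppose that $d$ has the $\delta$-annular decay property, and let $\alpha>0$. Let $\pi(\Lambda)g$ be a frame such that, for some unit vector $h$, one of the following holds:
\begin{enumerate}[(a)]
\item $M_QV_gh\in L^2_{w_\alpha}(G)$;
\item $G$ is a Lie group and $V_gh\in L^2_{w_\alpha}(G)\cap L^2_\omega(G)$.
\end{enumerate}
Then, as $r\to\infty$,
\[
\inf_{x\in G}\#(\Lambda\cap x\overline{B_r})\ge d_\pi\big(1-\epsilon(r)\big)\mu(\overline{B_r}),\qquad
\epsilon(r)=\begin{cases}o(r^{-\alpha}),&\alpha<\delta,\\ O(r^{-\delta}),&\alpha\ge\delta.\end{cases}
\]
For Gabor frames in $L^2(\R)$ and squares in $\R^2$, where $\delta=1$, these rates cannot be improved for any $\alpha\in(0,2)$.
\end{theorem}

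Under condition (a) with $h=g/\|g\|$, the rate in \cite[Theorems 1.2 and 4.4]{PV} is $O(r^{-\alpha\delta/(\alpha+\delta)})$. This is weaker for all $\alpha$ and $\delta$; for $\alpha=\delta=1$, it is $r^{-1/2}$ instead of $r^{-1}$. In the Gabor case, error terms of essentially the present order go back to \cite[Theorem 1]{ACNS}, but we know of no earlier proof of optimality for $\alpha<1$. We prove optimality only in the Gabor case. For smooth vectors on nilpotent groups, the inequality \eqref{eq:density} is strict \cite{EV2}, so error terms matter mainly for moderately localized vectors. Theorem \ref{thm:ratefull} also covers Riesz sequences and pointwise decay.

On nonabelian nilpotent groups, the two phenomena meet at one exponent. At that exponent, the behavior jumps from complete failure to an error term of the size of the boundary $\partial K$.

\begin{theorem}\label{thm:nilpotent}
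Let $G$ be a connected, simply connected, nonabelian nilpotent Lie group. Let $Q$ be connected, let $d$ be its word metric, and let $h$ be a unit vector such that $V_hh$ decays faster than any power of $d(\cdot,e)$. There is an explicit integer $\kappa\ge1$, depending only on $G$, with the following properties.
\begin{enumerate}[(i)]
\item If $\alpha\ge\kappa$ and $\pi(\Lambda)g$ is a frame with $V_gh\in L^2_{w_\alpha}(G)$, then there is $C>0$ such that
\[
\#(\Lambda\cap K)\ge d_\pi\,\mu(K)-C\mu\big((\partial K)Q\big)\quad\text{for all compact sets }K\subseteq G.
\]
\item If $0\le\alpha<\kappa$, then a generic vector $g$ with $V_gh\in L^2_{w_\alpha}(G)$ generates a Riesz basis $\pi(\Lambda)g$ with $D^+(\Lambda)=0$.
\end{enumerate}
If $G$ has step two, then $\kappa=\max_{X\in\mathfrak g}\rank(\ad X)$.
\end{theorem}

Section \ref{sec:prelim} fixes terminology and establishes the properties of $\omega$. Theorem \ref{thm:general} is proved in Section \ref{sec:counting}, Theorem \ref{thm:rate} in Section \ref{sec:PG}, and Theorem \ref{thm:threshold} in Section \ref{sec:zero}. The appendix computes $\omega$ on nilpotent groups and deduces Theorem \ref{thm:nilpotent}.

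\subsection*{Notation}
The relation $f_1\lesssim f_2$ means that $f_1\le Cf_2$ for some constant $C>0$, and $f_1\asymp f_2$ means that $f_1\lesssim f_2\lesssim f_1$. The complement, closure, topological boundary and indicator function of a set $E$ are $E^c$, $\overline E$, $\partial E$ and $\one_E$. The space $L^2_w(G)$ is $L^2(G,w\,d\mu)$, and $P_W$ is the orthogonal projection onto a subspace $W$.

\section{Preliminaries}\label{sec:prelim}
We keep $G$, $\pi$ and $Q$ as in the introduction. Amenability is assumed only where F\o lner sequences occur.

\subsection{F\o lner sequences and point sets}
Nonnull compact sets $K_n\subseteq G$ form a \emph{strong F\o lner sequence} if
\[
\mu(K_nL\cap K_n^cL)=o(\mu(K_n))\quad\text{for every compact }L\subseteq G .
\]
Such sequences exist in all unimodular amenable groups; see \cite[Section 2.1]{PV}. If $e\in L$, then $K_nL\subseteq K_n\cup(K_nL\cap K_n^cL)$, so that $\mu(K_nL)/\mu(K_n)\to1$. The upper density $D^+(\Lambda)$ is defined as in \eqref{eq:density}, with $\limsup$ and $\sup$ in place of $\liminf$ and $\inf$.

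Put $\Rel_Q(\Lambda)=\sup_{x\in G}\#(\Lambda\cap xQ)$. Then $\sum_{\lambda\in\Lambda}\one_{\lambda Q}\le\Rel_Q(\Lambda)$, and $|F(\lambda)|\le M_QF(x)$ for $x\in\lambda Q$. Hence, if $|F|$ is continuous and $E$ is $\sigma$-compact,
\begin{equation}\label{eq:sampling}
\sum_{\lambda\in\Lambda\cap E}|F(\lambda)|^2\le\frac{\Rel_Q(\Lambda)}{\mu(Q)}\int_{EQ}|M_QF|^2\,d\mu,
\qquad
\#(\Lambda\cap E)\le\frac{\Rel_Q(\Lambda)}{\mu(Q)}\,\mu(EQ);
\end{equation}
cf. \cite[Lemma 1]{G} and \cite[Lemma 2.1]{PV}.

\subsection{Square-integrable representations}
The map $\pi$ is measurable, and $\pi(x)\pi(y)$ is a unimodular multiple of $\pi(xy)$. We use the following standard facts; see \cite[Section 2.3]{PV}. Each function $|V_gf|$ is continuous, and
\begin{equation}\label{eq:ortho}
\int_G|V_gf|^2\,d\mu=d_\pi^{-1}\|f\|^2\|g\|^2,\qquad |V_{\pi(z)g}(\pi(y)f)(x)|=|V_gf(y^{-1}xz)|.
\end{equation}
Summing over an orthonormal basis of a finite dimensional subspace $W$ gives
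\begin{equation}\label{eq:trace}
\int_G\|P_W\pi(y)h\|^2\,d\mu(y)=d_\pi^{-1}\dim W,\quad\|h\|=1 .
\end{equation}
For $f\in\Hpi$, choose a measurable $\theta_f:G\to\mathbb T$ with $\theta_f(z)\langle\pi(z)f,f\rangle\ge0$. Then
\begin{equation}\label{eq:continuity}
\|\theta_f(z)\pi(z)f-f\|^2=2\|f\|^2-2|V_ff(z)|\to0\quad\text{as }z\to e .
\end{equation}

The system $\pi(\Lambda)g$ is a \emph{Riesz sequence} with bounds $A,B$ if
\[
A\|c\|^2\le\Big\|\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)g\Big\|^2\le B\|c\|^2,\quad c\in\ell^2(\Lambda).
\]
A complete Riesz sequence is a \emph{Riesz basis}, and it is a frame with the same bounds. For a frame or Riesz sequence with upper bound $B$, \cite[Lemma 3.2]{PV} states that
\begin{equation}\label{eq:rel}
\Rel_Q(\Lambda)\le C(g,Q)\,B\,\|g\|^{-2}.
\end{equation}

\subsection{Double coset volumes}
The function $\omega$ is upper semicontinuous, hence measurable and locally bounded. Moreover, $\omega\ge1$, and $\omega(x^{-1})=\omega(x)$ by unimodularity. Any compact set is covered by finitely many left translates of $Q$, and by finitely many right translates. A change of $Q$ therefore changes $\omega$ only up to $\asymp$.

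\begin{lemma}\label{lem:omega}
\begin{enumerate}[(i)]
\item For compact $E\subseteq G$ and $x\in G$, we have $\mu(ExQ)\le\omega(x)\mu(EQ)$. In particular, $\omega$ is a weight.
\item For $x\in G$,
\[
\frac{\mu(Q)}{\mu(Q^2\cap xQ^2x^{-1})}\le\omega(x)\le\frac{\mu(Q^2)^2}{\mu(Q)\,\mu(Q\cap xQx^{-1})}.
\]
\item The function $\omega$ is bounded if and only if $G$ is an IN group.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $y\in zxQ$ with $z\in E$. Every $v\in zQ$ satisfies $v^{-1}y\in QxQ$. Thus $\one_{EQ}*\one_{QxQ}\ge\mu(Q)$ on $ExQ$, and integration gives the inequality. Taking $E=Qx'$ shows that $\omega(x'x)\le\omega(x')\omega(x)$.

(ii) Put $S=xQx^{-1}$, so that $\mu(QS)=\mu(Q)\omega(x)$. The function $\one_Q*\one_S(y)=\mu(Q\cap yS)$ is supported in $QS$ and has integral $\mu(Q)^2$. It is bounded by $\mu(Q^2\cap S^2)$, because $v^{-1}(Q\cap yS)\subseteq Q^2\cap S^2$ for any $v\in Q\cap yS$. This proves the first inequality. If $y=qs\in QS$, then every $v\in q(Q\cap S)$ satisfies $v\in Q^2$ and $v^{-1}y\in S^2$. Hence $\one_{Q^2}*\one_{S^2}\ge\mu(Q\cap S)$ on $QS$, and integration proves the second.

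(iii) If $G$ is an IN group, we may take $Q$ invariant, and then $QxQ=Q^2x$. For the converse, we use a standard fixed point argument; cf. \cite{Mo}. Suppose that $\omega$ is bounded. By (ii), the inner product with $\one_{Q^2}$ is bounded away from zero on the closed convex hull of $\{\one_{xQ^2x^{-1}}:x\in G\}$ in $L^2(G)$. The unique element $\xi$ of least norm in this hull is therefore nonzero, and it is invariant under conjugation. The function $\phi(y)=\int_G\xi(z)\xi(y^{-1}z)\,d\mu(z)$ belongs to $C_0(G)$ and is invariant under conjugation. Hence $\{\phi\ge\phi(e)/2\}$ is a compact invariant unit neighborhood.
\end{proof}

\subsection{Localized vectors}
By \eqref{eq:ortho}, we have $\|g\|_w^2\ge d_\pi^{-1}\|g\|^2$, with equality if $w\equiv1$. Together with Fatou's lemma, this shows that $\Hw$ is a Banach space continuously embedded in $\Hpi$. Submultiplicativity gives
\begin{equation}\label{eq:shift}
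\|\pi(u)^{-1}g\|_w^2=\int_G|V_gh(x)|^2w(xu)\,d\mu(x)\le w(u)\|g\|_w^2 .
\end{equation}
So $\Hw$ is invariant under $\pi$. By irreducibility, it is either zero or dense in $\Hpi$.

Let $\Ga$ be the linear span of the vectors $\int_G\phi(z)\pi(z)g_0\,d\mu(z)$, where $g_0\in\Hpi$ and $\phi$ is bounded and measurable with compact support. This space is invariant under $\pi$.

\begin{lemma}\label{lem:garding}
\begin{enumerate}[(i)]
\item For each $g\in\Ga$, there is $C_g>0$ such that
\[
\|M_QV_{\pi(u)^{-1}g}f\|_{L^2}^2\le C_g\,\omega(u)\|f\|^2,\quad u\in G,\ f\in\Hpi .
\]
\item The space $\Ga\cap\Hw$ is dense in $\Hw$. In particular, $\Ga$ is dense in $\Hpi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) It is enough to treat $g=\int\phi(z)\pi(z)g_0\,d\mu(z)$, with $\phi$ supported in a compact set $S$. By the Cauchy--Schwarz inequality,
\[
|M_QV_{\pi(u)^{-1}g}f(x)|^2\le\|\phi\|_{L^2}^2\int_{xQu^{-1}S}|V_{g_0}f|^2\,d\mu .
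\]
The integral of the right-hand side over $x$ is $\|\phi\|_{L^2}^2\,\mu(Qu^{-1}S)\,d_\pi^{-1}\|g_0\|^2\|f\|^2$. Covering $S$ by finitely many right translates of $Q$ gives $\mu(Qu^{-1}S)\lesssim\omega(u)$.

(ii) Let $g\in\Hw$ and put $g_z=\theta_g(z)\pi(z)g$. For $z\in Q$ and compact $L$, splitting the integral over $L$ and $L^c$ yields
\[
\|g_z-g\|_w^2\le d_\pi^{-1}\big(\sup_Lw\big)\|g_z-g\|^2+2\big(1+\sup_Qw\big)\int_{L^cQ}|V_gh|^2w\,d\mu .
\]
The last term is small for large $L$. Hence $\|g_z-g\|_w\to0$ as $z\to e$, by \eqref{eq:continuity}. By Minkowski's inequality, the averages of $g_z$ over shrinking unit neighborhoods converge to $g$ in $\Hw$. These averages lie in $\Ga$.
\end{proof}

\section{Counting function estimates on unimodular groups}\label{sec:counting}
Replacing $\Lambda$ by $x^{-1}\Lambda$ changes neither the frame or Riesz bounds nor $\Rel_Q(\Lambda)$. In the proofs below, it therefore suffices to count the points of $\Lambda\cap K$.

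\subsection{Coherent frames}
\begin{proof}[Proof of Theorem \ref{thm:general}]
We show that $C=\Rel_Q(\Lambda)/(A\mu(Q))$ works. This constant is controlled by \eqref{eq:rel}.

\Step{1} Let $(\tilde g_\lambda)_{\lambda\in\Lambda}$ be the canonical dual frame, which has upper bound $A^{-1}$. Let $W$ be the span of the vectors $\tilde g_\lambda$ with $\lambda\in\Lambda\cap K$. Truncating the expansion $f=\sum_\lambda\langle f,\pi(\lambda)g\rangle\tilde g_\lambda$ gives
\[
\|f\|^2-\|P_Wf\|^2=\dist(f,W)^2\le A^{-1}\sum_{\lambda\in\Lambda\setminus K}|\langle f,\pi(\lambda)g\rangle|^2 .
\]
Take $f=\pi(y)h$ and integrate over $y\in K$. By \eqref{eq:trace},
\[
\mu(K)\le d_\pi^{-1}\#(\Lambda\cap K)+A^{-1}R,\qquad R:=\int_K\sum_{\lambda\in\Lambda\setminus K}|V_gh(y^{-1}\lambda)|^2\,d\mu(y).
\]

\Step{2} We bound $R$ in two ways. The first inequality in \eqref{eq:sampling}, followed by the substitution $z=yu$, gives
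\[
R\le AC\int_K\int_{K^cQ}|M_QV_gh(y^{-1}z)|^2\,d\mu(z)\,d\mu(y)=AC\,I(K).
\]
Alternatively, substitute $y=\lambda u^{-1}$ in each term of $R$. The second inequality in \eqref{eq:sampling} then gives
\[
R=\int_G|V_gh(u)|^2\,\#\big(\Lambda\cap(Ku\setminus K)\big)\,d\mu(u)\le AC\,I'(K).
\]

\Step{3} Fix $u$ and put $L=Q\cup uQ$. Both $K_nu\cap K_n^cQ$ and $(K_nu\setminus K_n)Q$ lie in $K_nL\cap K_n^cL$, so their measures are $o(\mu(K_n))$. The first set has measure at most $\mu(K_n)$. By Lemma \ref{lem:omega}(i), the second has measure at most $\omega(u)\mu(K_nQ)\lesssim\omega(u)\mu(K_n)$. Dominated convergence completes the proof.
\end{proof}

\subsection{Riesz sequences}
The dual estimate needs no localization. Its consequence $D^+(\Lambda)\le d_\pi$ is known \cite{EV1}.

\begin{theorem}\label{thm:riesz}
Let $\pi(\Lambda)g$ be a Riesz sequence with lower bound $A$, and put $C=\Rel_Q(\Lambda)/(A\mu(Q))$. For all unit vectors $h$ and compact sets $K$,
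\[
\sup_{x\in G}\#(\Lambda\cap xK)\le d_\pi\big(\mu(K)+CJ(K)\big),\quad J(K):=\int_G|V_gh(u)|^2\mu\big((K\setminus Ku)Q\big)\,d\mu(u).
\]
Moreover, $J(K_n)=o(\mu(K_n))$ for any strong F\o lner sequence.
\end{theorem}
\begin{proof}
The span $W$ of $\pi(\Lambda\cap K)g$ has dimension $\#(\Lambda\cap K)$, and $\pi(\Lambda\cap K)g$ is a frame for $W$ with lower bound $A$. Splitting \eqref{eq:trace} over $K$ and $K^c$ gives
\begin{align*}
d_\pi^{-1}\#(\Lambda\cap K)&\le\mu(K)+A^{-1}\int_{K^c}\sum_{\lambda\in\Lambda\cap K}|V_gh(y^{-1}\lambda)|^2\,d\mu(y)\\
&=\mu(K)+A^{-1}\int_G|V_gh(u)|^2\,\#\big(\Lambda\cap(K\setminus Ku)\big)\,d\mu(u).
\end{align*}
Now apply \eqref{eq:sampling}. The set $(K_n\setminus K_nu)Q$ lies in $K_nQ$ and in $K_nL\cap K_n^cL$, where $L=Q\cup uQ$. The last claim thus follows by dominated convergence.
\end{proof}

\subsection{Connected neighborhoods}
If $Q$ is connected, which can always be arranged in a Lie group, then $\omega$ enters the error term only through the boundary of $K$.

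\begin{lemma}\label{lem:boundary}
Let $Q$ be connected. For compact $K\subseteq G$,
\[
I'(K)\le\int_G|V_gh(u)|^2\mu(Ku\setminus K)\,d\mu(u)+2\,\|V_gh\|_{L^2_\omega}^2\,\mu\big((\partial K)Q\big).
\]
Moreover, $\mu(Ku\setminus K)\le n\,\mu((\partial K)Q)$ for $u\in Q^n$.
\end{lemma}
\begin{proof}
If $x\in KuQ\setminus Ku$, then the connected set $xQu^{-1}$ meets both $K$ and $K^c$. It therefore meets $\partial K$, which shows that
\begin{equation}\label{eq:crossing}
KuQ\setminus Ku\subseteq(\partial K)uQ .
\end{equation}
For the same reason, $K\cap K^cQ\subseteq(\partial K)Q$. Consequently,
\[
(Ku\setminus K)Q\subseteq KuQ\cap K^cQ\subseteq(\partial K)uQ\,\cup\,(Ku\setminus K)\,\cup\,(\partial K)Q .
\]
The first assertion now follows from Lemma \ref{lem:omega}(i) and $\omega\ge1$. For the second, note that $u\mapsto\mu(Ku\setminus K)$ is subadditive, since $Kuv\setminus K\subseteq(Ku\setminus K)v\cup(Kv\setminus K)$. On $Q$, it is at most $\mu(KQ\setminus K)\le\mu((\partial K)Q)$, by \eqref{eq:crossing} with $u=e$.
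\end{proof}

\section{Sharp error terms on polynomial growth groups}\label{sec:PG}

\subsection{Periodic metrics}\label{sec:metric}
In this section, $G$ is compactly generated and has polynomial growth, and $d$ is a periodic metric in the sense of \cite[Section 4]{Br}. Word metrics and left-invariant Riemannian or Carnot--Carath\'eodory metrics are examples. Write $|x|=d(x,e)$ and $B_r=\{x:|x|<r\}$. We need only the following properties; see \cite[Section 4.1]{PV}. The metric is measurable, left-invariant and bounded on compact sets. Its balls are relatively compact, and $\mu(B_r)\asymp r^D$ for large $r$, where $D$ is the growth exponent of $G$.

For $\delta\in(0,1]$, the metric has the \emph{$\delta$-annular decay property} if
\begin{equation}\label{eq:AD}
\mu(B_r\setminus B_{r-s})\lesssim(s/r)^\delta\mu(B_r),\quad r\ge1,\ 0<s\le r .
\end{equation}

\subsection{Estimates for balls}
The next theorem contains the estimate in Theorem \ref{thm:rate}.

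\begin{theorem}\label{thm:ratefull}
Assume \eqref{eq:AD}, and let $h$ be a unit vector. For a function $\Phi$ on $G$, put
\[
\epsilon_\Phi(r):=r^{-\delta}+\int_G|\Phi(u)|^2\min\Big\{1,\Big(\frac{1+|u|}{r}\Big)^\delta\Big\}\,d\mu(u).
\]
The following assertions hold for all large $r$, with $C$ independent of $r$.
\begin{enumerate}[(i)]
\item If $\pi(\Lambda)g$ is a frame, then
\[
\inf_{x\in G}\#(\Lambda\cap x\overline{B_r})\ge d_\pi\big(1-C\epsilon_\Phi(r)\big)\mu(\overline{B_r})
\]
with $\Phi=M_QV_gh$. If $G$ is a Lie group and $V_gh\in L^2_\omega(G)$, one may take $\Phi=V_gh$.
\item If $\pi(\Lambda)g$ is a Riesz sequence, then, with $\Phi=V_gh$,
\[
\sup_{x\in G}\#(\Lambda\cap x\overline{B_r})\le d_\pi\big(1+C\epsilon_\Phi(r)\big)\mu(\overline{B_r}).
\]
\item If $\Phi\in L^2_{w_\alpha}(G)$, then $\epsilon_\Phi(r)=o(r^{-\alpha})$ for $0<\alpha<\delta$, and $\epsilon_\Phi(r)=O(r^{-\delta})$ for $\alpha\ge\delta$.
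\item If $|V_gh(x)|\lesssim(1+|x|)^{-(D+s)/2}$ for some $s>0$, then both choices of $\Phi$ satisfy $\epsilon_\Phi(r)\lesssim r^{-\min\{s,\delta\}}$ for $s\ne\delta$, and $\epsilon_\Phi(r)\lesssim r^{-\delta}\log r$ for $s=\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $K=\overline{B_r}$, $q=1+\sup_{z\in Q}|z|$ and $\mathcal A_{r,t}=B_{r+t}\setminus B_{r-t}$. Then $B_r\subseteq K\subseteq B_rQ\subseteq B_{r+q}$. By the triangle inequality, each of the sets
\begin{equation}\label{eq:sets}
Ku\cap K^cQ,\qquad Ku\setminus K,\qquad(K\setminus Ku)Q
\end{equation}
is contained in $\mathcal A_{r,t}$ with $t=|u|+2q$. Similarly, $(\partial K)Q\subseteq\mathcal A_{r,2q}$. For $t\le r$, the property \eqref{eq:AD} gives $\mu(\mathcal A_{r,t})\lesssim(t/r)^\delta r^D$. For any $t$, the sets in \eqref{eq:sets} have measure at most $\mu(KQ)\lesssim r^D$. Their measures are therefore
\[
\lesssim\mu(K)\min\big\{1,((1+|u|)/r)^\delta\big\},
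\]
and $\mu((\partial K)Q)\lesssim r^{-\delta}\mu(K)$. Assertion (i) follows from Theorem \ref{thm:general}; in the Lie case, we choose $Q$ connected and use Lemma \ref{lem:boundary}. Assertion (ii) follows from Theorem \ref{thm:riesz}.

For (iii), put $\gamma=\min\{\alpha,\delta\}$. Then
\[
r^\gamma\min\big\{1,((1+|u|)/r)^\delta\big\}\le(1+|u|)^\gamma\le w_\alpha(u).
\]
If $\alpha<\delta$, the left-hand side tends to zero as $r\to\infty$, and dominated convergence applies.

For (iv), note that $M_QV_gh$ obeys the same pointwise bound as $V_gh$, up to a constant. Summing over the shells $2^k\le1+|u|<2^{k+1}$ gives
\[
\epsilon_\Phi(r)\lesssim r^{-\delta}+\sum_{k\ge0}2^{-ks}\min\{1,(2^k/r)^\delta\},
\]
which has the stated size.
\end{proof}

Assertion (iv) covers every $s>0$, whereas \cite[Theorem 1.2]{PV} requires $s>1-\delta$.

\subsection{Optimality of the rate}
Let $G=\R^2$ with the maximum norm, and let $\pi(t,\xi)f(y)=e^{2\pi i\xi y}f(y-t)$ on $L^2(\R)$. Then $d_\pi=1$, $\delta=1$ and $\overline{B_r}=[-r,r]^2$.

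For $1\le\alpha<2$, optimality follows from a known example. By \cite{BCGP}, there is an orthonormal basis $\pi(\Z^2)g$ with $\int|y|^\alpha(|g(y)|^2+|\hat g(y)|^2)\,dy<\infty$ for all $\alpha\in(0,2)$. If $h$ is a Gaussian, Plancherel's theorem shows that $V_gh\in L^2_{w_\alpha}$. Thus condition (b) of Theorem \ref{thm:rate} holds. For $r\in\mathbb N+3/4$, the square $[-r,r]^2$ contains $(2r-1/2)^2\le4r^2-r$ lattice points.

For $\alpha<1$, the following construction completes the proof of Theorem \ref{thm:rate}. It satisfies the hypothesis of \cite[Theorem 4.4]{PV} as well.

\begin{proposition}\label{prop:gabor}
Let $0<\alpha<1$, and let $\vartheta$ be a positive function with $\vartheta(r)\to0$ as $r\to\infty$. There are a frame $\pi(\Lambda)g$ for $L^2(\R)$ with $M_QV_gg\in L^2_{w_\alpha}(\R^2)$, points $z_n\in\R^2$ and radii $r_n\to\infty$ such that
\[
\#\big(\Lambda\cap(z_n+[-r_n,r_n]^2)\big)\le\big(1-\vartheta(r_n)r_n^{-\alpha}\big)\,4r_n^2,\quad n\ge1 .
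\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} We first define $g$ and $\Lambda$. Put $a_n=2^{-n}$ and $u_0=0$. For $n\ge1$, we inductively choose an odd positive integer $u_n$ divisible by $\prod_{1\le m<n}(N_m-1)$, and let $N_n$ be the least even integer with $N_n\ge4^nu_n^\alpha$. Write $\varepsilon_n=1/N_n$, $p_n=1-\varepsilon_n$ and $r_n=u_n/4$. Taking $u_n$ large enough, we ensure that
\begin{equation}\label{eq:choices}
u_n\ge10(u_{n-1}+1),\quad\varepsilon_n(1+u_{n-1})\le\frac{a_n}4,\quad\varepsilon_n^{1-\alpha}\le4^{-n},\quad\varepsilon_n\ge\frac{\vartheta(r_n)}{r_n^\alpha}+\frac2{r_n}.
\end{equation}
In particular, $p_n\ge7/8$. Define
\[
J_0=[0,1),\qquad J_n=u_n+a_n+[0,\varepsilon_n),\qquad S=\bigcup_{n\ge1}J_n,\qquad g=\one_{J_0}+\tfrac16\one_S .
\]
Put $p_0=2$, and
\[
\Gamma_0=\Z\setminus\bigcup_{n\ge1}(3u_n,4u_n),\qquad\Gamma_n=a_n+\big(\Z\cap[3u_n,4u_n)\big),\qquad\Lambda=\bigcup_{n\ge0}\Gamma_n\times p_n^{-1}\Z .
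\]
The square of radius $r_n$ centered at $z_n=(7u_n/2,0)$ meets only the part $\Gamma_n\times p_n^{-1}\Z$ of $\Lambda$. It therefore contains at most
\[
(2r_n+1)(2r_np_n+1)\le4r_n^2(1-\varepsilon_n+2/r_n)
\]
points. By \eqref{eq:choices}, this is the asserted bound.

\Step{2} We next prove the upper frame bound. Say that a set has multiplicity at most $m$ modulo $p$ if it meets every coset of $p\Z$ in at most $m$ points. If $\phi\in L^2(\R)$ vanishes off such a set, then Parseval's identity gives
\begin{equation}\label{eq:period}
\sum_{\xi\in p^{-1}\Z}|\hat\phi(\xi)|^2=p\int_0^p\Big|\sum_{k\in\Z}\phi(y+kp)\Big|^2dy\le pm\|\phi\|^2,
\end{equation}
with equality for $m=1$.

Since each $u_n$ is odd, $J_0\cup S$ has multiplicity one modulo $2$, and $S$ has multiplicity one modulo $1$. Fix $m\ge1$. For $n>m$, we have $u_n\in p_m\Z$. For $1\le n<m$, we have $u_n\equiv u_n\varepsilon_m$ modulo $p_m$, with $u_n\varepsilon_m\le a_n/4$. So for $n\ne m$, the interval $J_n$ is congruent modulo $p_m$ to a subset of $[a_n,3a_n/2)$. These intervals are pairwise disjoint subsets of $[0,p_m)$. Hence $S$ has multiplicity at most two modulo $p_m$, and so does $J_0$.

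Let $\Gamma=\bigcup_{n\ge0}\Gamma_n$. The intervals $t+J_0$, $t\in\Gamma$, cover each point of $\R$ at least once and at most twice. We claim that the sets $t+S$, $t\in\Gamma$, cover each point $y$ at most three times. At most one $t\in\Gamma_0$ contributes. For $m,n\ge1$, we have $\Gamma_n+J_m\subseteq[u_l,5u_l+1)$ with $l=\max\{m,n\}$, so $y$ determines $l$. At most one $t\in\Gamma_l$ contributes, because $S$ has multiplicity one modulo $1$. At most one $t\in\Gamma_1\cup\dots\cup\Gamma_{l-1}$ has $y-t\in J_l$, because these points are $1$-separated. This proves the claim.

Write $\mathcal C_\psi f=(\langle f,\pi(\lambda)\psi\rangle)_{\lambda\in\Lambda}$. Applying \eqref{eq:period} for each $t\in\Gamma$, we obtain
\[
\|\mathcal C_{\one_{J_0}}\|\le2,\qquad\|\mathcal C_{\one_S}\|\le\sqrt6,\qquad\|\mathcal C_g\|\le3 .
\]

\Step{3} For the lower frame bound, put $E=\Gamma_0+(J_0\cup S)$. The equality case of \eqref{eq:period}, for $t\in\Gamma_0$, gives $\|\mathcal C_gf\|^2\ge\frac1{18}\|f\one_E\|^2$. Thus $\|f\one_E\|\le5\|\mathcal C_gf\|$.

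Let $t=a_n+k\in\Gamma_n$ with $n\ge1$. Then $k-u_n\in\Gamma_0$, so that $[t,t+\varepsilon_n)=k-u_n+J_n\subseteq E$. Hence $E^c$ is covered by the intervals $[t+\varepsilon_n,t+1)$, and the restriction of $f'=f\one_{E^c}$ to $t+J_0$ vanishes off this interval of length $p_n$. The equality case of \eqref{eq:period} gives $\|\mathcal C_{\one_{J_0}}f'\|^2\ge\frac78\|f'\|^2$. It follows that
\[
\tfrac12\|f'\|\le\Big(\sqrt{7/8}-\sqrt6/6\Big)\|f'\|\le\|\mathcal C_gf'\|\le\|\mathcal C_gf\|+3\|f\one_E\|\le16\|\mathcal C_gf\| .
\]
So $\pi(\Lambda)g$ is a frame.

\Step{4} It remains to check the localization. Let $0\le m\le n$ and $\varepsilon_0=1$, and let $F$ be either $V_{\one_{J_m}}\one_{J_n}$ or $V_{\one_{J_n}}\one_{J_m}$. Then $F(t,\xi)$ is the integral of $e^{-2\pi i\xi y}$ over an interval of length at most $\varepsilon_n$, so $|F(t,\xi)|\le\min\{\varepsilon_n,|\xi|^{-1}\}$. It vanishes unless $t$ lies in a certain subinterval of $[-u_n-1,u_n+1]$ of length at most $2$. The same bounds hold for $M_QF$, up to constants depending on $Q$. Since $\alpha<1$,
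\[
\|M_QF\|_{L^2_{w_\alpha}}^2\lesssim\int_\R\min\{\varepsilon_n,|\xi|^{-1}\}^2(1+u_n+|\xi|)^\alpha\,d\xi\lesssim\varepsilon_n(1+u_n)^\alpha+\varepsilon_n^{1-\alpha}\lesssim4^{-n}.
\]
Summing over all pairs gives $\|M_QV_gg\|_{L^2_{w_\alpha}}\lesssim\sum_{n\ge0}(2n+1)2^{-n}<\infty$.
\end{proof}

\section{Riesz bases of density zero}\label{sec:zero}
In this section, $G$ is again a general second countable unimodular group.

\subsection{Thin sets}
Call $\Lambda\subseteq G$ \emph{thin} if, for every compact $L\subseteq G$, only finitely many pairs of distinct points $\lambda,\lambda'\in\Lambda$ satisfy $\lambda^{-1}\lambda'\in L$.

\begin{lemma}\label{lem:thin}
If $G$ is amenable and noncompact, then every thin set $\Lambda$ has $D^+(\Lambda)=0$.
\end{lemma}
\begin{proof}
Let $L$ be a compact unit neighborhood. After removing some finite number $m$ of points from $\Lambda$, the sets $\lambda L$ are pairwise disjoint. Hence $\#(\Lambda\cap xK_n)\le m+\mu(K_nL)/\mu(L)$ for all $x$. We have $\mu(K_nL)/\mu(K_n)\to1$ and $\mu(K_nL)\ge\mu(L)$, and $\mu(L)$ can be arbitrarily large. It follows first that $\mu(K_n)\to\infty$, and then that $D^+(\Lambda)\le1/\mu(L)$ for every $L$.
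\end{proof}

We will deduce Theorem \ref{thm:threshold} from the following result, which does not require amenability.

\begin{theorem}\label{thm:generic}
Let $X$ be a Banach space continuously embedded in $\Hpi$. Assume that:
\begin{enumerate}
\item[(x1)] $X\cap\Ga$ is dense in $X$;
\item[(x2)] there are a $\pi$-invariant subspace $X_0\subseteq X$, dense in $\Hpi$, and a sequence $(u_k)$ in $G$ such that $\|\pi(u_k)^{-1}f\|_X^2=o(\omega(u_k))$ for every $f\in X_0$.
\end{enumerate}
Then every $g$ in a residual subset of $X$ has the following property: for each $\varepsilon>0$, there is a thin set $\Lambda$ such that $\pi(\Lambda)g$ is a Riesz basis for $\Hpi$ with $B/A\le1+\varepsilon$.
\end{theorem}

Since $X$ embeds in $\Hpi$, condition (x2) forces $\omega(u_k)\to\infty$. The proof uses the paving theorem of Marcus, Spielman and Srivastava \cite[Theorem 6.1]{MSS}.

\begin{theorem}[\cite{MSS}]\label{thm:paving}
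For every $\tau>0$, there is $r\in\mathbb N$ with the following property. The index set of any finite Hermitian matrix $H$ with zero diagonal can be partitioned into at most $r$ parts such that each corresponding principal submatrix has norm at most $\tau\|H\|$.
\end{theorem}

\subsection{The inductive step}
Assume (x1) and (x2). Fix $a,\eta>0$, and put $\rho=(a+\eta)/(a+2\eta)<1$. For a finite set $F\subseteq G$, let
\[
T_{F,g}:\ell^2(F)\to\Hpi,\qquad T_{F,g}c=\sum_{\lambda\in F}c_\lambda\pi(\lambda)g,
\]
and let $W_{F,g}$ be its range. Let $\Omega_F$ consist of those $g\in X$ for which $a<\|g\|^2<a+\eta$ and the spectrum of $T_{F,g}^*T_{F,g}$ lies in $(a,a+2\eta)$. This set is open in $X$. The projection onto $W_{F,g}$ depends continuously on $g\in\Omega_F$, and hence so does $\dist(f,W_{F,g})$.

Let $L\supseteq Q^2$ be compact and symmetric. A finite set $F'\supseteq F$ is an \emph{$L$-extension} of $F$ if $\lambda^{-1}\lambda'\notin L$ whenever $\lambda,\lambda'\in F'$ are distinct and not both in $F$. This relation is reflexive and transitive.

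\begin{lemma}\label{lem:step}
Let $\mathcal O\subseteq\Omega_F$ be open, $g\in\mathcal O\cap\Ga$ and $f\in\Hpi\setminus W_{F,g}$. Then there are an $L$-extension $F'$ of $F$ and a vector $g'\in\mathcal O\cap\Omega_{F'}$ such that
\[
\dist(f,W_{F',g'})^2<\rho\,\dist(f,W_{F,g})^2 .
\]
\end{lemma}
\begin{proof}
Put $s=\|g\|^2$. Write $f=T_{F,g}b_0+tv$, where $t=\dist(f,W_{F,g})>0$ and $v$ is a unit vector orthogonal to $W_{F,g}$. Let $Y=W_{F,g}\oplus\mathbb Cv$.

Let $\tau\in(0,1)$, to be chosen small. Take $\tilde v\in X_0$ with $\|\tilde v-v\|<\tau$. By \eqref{eq:continuity}, there is a compact unit neighborhood $U$ such that $\pi(z)v$ is within distance $\tau$ of $\mathbb Tv$ for all $z\in U$. Put $u=u_k$, with $k$ to be chosen large after $\tau$. The positive constants $c_1,c_2,\dots$ below may depend on everything except $k$.

\Step{1} We select the new points. Let $\Gamma_0$ be a maximal subset of $Uu$ such that $\lambda^{-1}\lambda'\notin L$ for distinct $\lambda,\lambda'\in\Gamma_0$. Then $\Rel_Q(\Gamma_0)\le1$, the set $\Gamma_0$ is finite, and $Uu\subseteq\Gamma_0L$. If $m$ left translates of $U$ cover $Q$, then
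\[
\mu(Q)\omega(u)=\mu(QuQ)\le m\,\mu(UuQ)\le m\,\mu(LQ)\,\#\Gamma_0 .
\]
By \eqref{eq:sampling}, at most $\mu(FLQ)/\mu(Q)$ points of $\Gamma_0$ lie in $FL$. So for large $k$, the set $\Gamma_1=\Gamma_0\setminus FL$ has at least $c_1\omega(u)$ points.

By \eqref{eq:sampling} and Lemma \ref{lem:garding}(i), we have $\|T_{\Gamma_1,g}\|^2\le B_g:=C_g/\mu(Q)$. The Hermitian matrix $T_{\Gamma_1,g}^*T_{\Gamma_1,g}-sI$ thus has zero diagonal and norm at most $B_g$. Theorem \ref{thm:paving} provides $\Gamma_2\subseteq\Gamma_1$ with
\[
\#\Gamma_2\ge c_2\omega(u)\quad\text{and}\quad\|T_{\Gamma_2,g}^*T_{\Gamma_2,g}-sI\|\le\tau .
\]
Next, $\sum_{\lambda\in\Gamma_2}\|P_Y\pi(\lambda)g\|^2\le B_g\dim Y$. Let $m'=\lceil\tau^{-2}B_g\dim Y\rceil$, and take $m'$ disjoint subsets of $\Gamma_2$ of size $\lfloor\#\Gamma_2/m'\rfloor$. On one of them, the sum is at most $\tau^2$. For large $k$, this subset $\Gamma\subseteq Uu$ satisfies
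\begin{equation}\label{eq:selected}
N:=\#\Gamma\ge c_3\omega(u),\qquad\|T_{\Gamma,g}^*T_{\Gamma,g}-sI\|\le\tau,\qquad\|P_YT_{\Gamma,g}\|\le\tau .
\end{equation}
By construction, $F'=F\cup\Gamma$ is an $L$-extension of $F$.

\Step{2} We now perturb the vector. Put
\[
g'=g+\sqrt{\eta/N}\,\pi(u)^{-1}\tilde v .
\]
By (x2) and \eqref{eq:selected}, we have $\|g'-g\|_X\to0$ as $k\to\infty$. In particular, $g'\in\mathcal O$ for large $k$.

For $\lambda=zu\in\Gamma$, the operator $\pi(\lambda)\pi(u)^{-1}$ is a unimodular multiple of $\pi(z)$, where $z\in U$. Hence there is $\zeta_\lambda\in\mathbb T$ with $\|\pi(\lambda)\pi(u)^{-1}\tilde v-\zeta_\lambda v\|\le2\tau$. Define
\[
E=(I-P_Y)T_{\Gamma,g},\qquad\ell(c)=N^{-1/2}\sum_{\lambda\in\Gamma}\zeta_\lambda c_\lambda .
\]
Then $\|E^*E-sI\|\le2\tau$ and $|\ell(c)|\le\|c\|$. We compare $T_{F',g'}$ with the operator
\[
T(b,c)=T_{F,g}b+Ec+\sqrt\eta\,\ell(c)v,\qquad(b,c)\in\ell^2(F)\oplus\ell^2(\Gamma).
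\]
Their difference is
\[
(T_{F',g'}-T)(b,c)=T_{F,g'-g}b+P_YT_{\Gamma,g}c+\sqrt{\eta/N}\sum_{\lambda\in\Gamma}c_\lambda\big(\pi(\lambda)\pi(u)^{-1}\tilde v-\zeta_\lambda v\big).
\]
Therefore,
\begin{equation}\label{eq:model}
\|T_{F',g'}-T\|\le\sqrt{\#F}\,\|g'-g\|+\tau+2\tau\sqrt\eta .
\end{equation}
The right-hand side is as small as we wish if $\tau$ is small and then $k$ is large.

\Step{3} The three terms defining $T(b,c)$ are mutually orthogonal. Hence
\[
\|T_{F,g}b\|^2+(s-2\tau)\|c\|^2\le\|T(b,c)\|^2\le\|T_{F,g}b\|^2+(s+\eta+2\tau)\|c\|^2 .
\]
Recall that $g\in\Omega_F$ and $[s,s+\eta]\subseteq(a,a+2\eta)$. For all small $\tau$, the spectrum of $T^*T$ thus lies in one fixed compact subset of $(a,a+2\eta)$. By \eqref{eq:model}, we get $g'\in\Omega_{F'}$ for small $\tau$ and large $k$.

Finally, put $\beta=t\sqrt\eta/(s+\eta)$ and $c_\lambda=\beta N^{-1/2}\overline{\zeta_\lambda}$, so that $\ell(c)=\|c\|=\beta$. Then
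\[
\|f-T(b_0,c)\|^2=(t-\beta\sqrt\eta)^2+\|Ec\|^2\le\frac{s}{s+\eta}\,t^2+2\tau\beta^2 .
\]
Here $s/(s+\eta)<\rho$, and the norm of $(b_0,c)$ does not depend on $\tau$ or $k$. By \eqref{eq:model}, we conclude that $\|f-T_{F',g'}(b_0,c)\|^2<\rho t^2$ for small $\tau$ and large $k$.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:generic}]
\textbf{Step 1.} Let $\mathcal O\subseteq\Omega_F$ be nonempty and open, and let $f\in\Hpi$ and $\sigma>0$. We claim that there are an $L$-extension $F'$ of $F$ and a nonempty open set $\mathcal O'\subseteq\mathcal O\cap\Omega_{F'}$ such that $\dist(f,W_{F',g})<\sigma$ for all $g\in\mathcal O'$.

Suppose that $\dist(f,W_{F,g})^2<\Delta$ on $\mathcal O$, as is the case for $\Delta=\|f\|^2+1$. By (x1), we can pick $g\in\mathcal O\cap\Ga$. If $f\notin W_{F,g}$, we apply Lemma \ref{lem:step}; otherwise we take $F'=F$ and $g'=g$. By continuity, the squared distance from $f$ to the new span is less than $\rho\Delta$ on an open neighborhood of $g'$ in $\mathcal O\cap\Omega_{F'}$. Finitely many repetitions prove the claim.

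\Step{2} In the Banach--Mazur game on a nonempty topological space, two players alternately choose the terms of a decreasing sequence of nonempty open sets. If the second player has a strategy that forces the intersection to be contained in a given set, then that set is residual \cite[Theorem 8.33]{K}. We play on $\Omega_\emptyset=\{g\in X:a<\|g\|^2<a+\eta\}$.

Let $(f_n)$ run through a countable dense subset of $\Hpi$, taking each value infinitely often. Let $Q^2\subseteq L_1\subseteq L_2\subseteq\cdots$ be compact symmetric sets whose interiors cover $G$, and put $F_0=\emptyset$. Suppose that the $n$-th move of the first player is $\mathcal O_n\subseteq\Omega_{F_{n-1}}$. Using Step 1, the second player chooses an $L_n$-extension $F_n$ of $F_{n-1}$ and replies with $\mathcal O_n'\subseteq\mathcal O_n\cap\Omega_{F_n}$, on which $\dist(f_n,W_{F_n,g})<1/n$.

The set $\Lambda=\bigcup_nF_n$ is thin, because distinct points with $\lambda^{-1}\lambda'\in L_n$ both lie in $F_n$. Let $g\in\bigcap_n\mathcal O_n'$. Since $g\in\Omega_{F_n}$ for all $n$, the system $\pi(\Lambda)g$ is a Riesz sequence with bounds $a$ and $a+2\eta$. Its closed span contains every $f_n$, so it is a Riesz basis. Thus all $g\in\Omega_\emptyset$ outside a meager set generate a Riesz basis with these bounds over a thin set.

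\Step{3} Remove from $X$ the origin and the meager sets of Step 2 for all rational $a,\eta>0$. What remains is residual. Given $g$ in this set and $\varepsilon>0$, choose rational $a,\eta$ with $a<\|g\|^2<a+\eta$ and $2\eta\le\varepsilon a$. Step 2 then gives the required basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(ii) If $\omega\lesssim w$ fails, there is a sequence $(u_k)$ with $w(u_k)/\omega(u_k)\to0$. In particular, $G$ is noncompact. The space $X=X_0=\Hw$ satisfies (x1) by Lemma \ref{lem:garding}(ii), and (x2) by \eqref{eq:shift}. Now apply Theorem \ref{thm:generic} and Lemma \ref{lem:thin}.

(i) If $\omega\lesssim w$, then \eqref{eq:density} follows from Theorem \ref{thm:general}. The converse follows from (ii) and Baire's theorem. For the last statement, take $w\equiv1$ and use Lemma \ref{lem:omega}(iii).

(iii) Define
\[
\|g\|_*=\sup\big\{(1-2/p)\,\|M_QV_gf\|_{L^p}:2<p\le\infty,\ \|f\|=1\big\}.
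\]
Taking $p=\infty$ shows that $\|g\|_*\ge\|g\|$. By Fatou's lemma, the vectors with $\|g\|_*<\infty$ form a Banach space. For $g\in\Ga$ and $\|f\|=1$, we interpolate between Lemma \ref{lem:garding}(i) and the trivial $L^\infty$-bound. This gives
\[
\|M_QV_{\pi(u)^{-1}g}f\|_{L^p}\lesssim\omega(u)^{1/p},
\]
with a constant depending only on $g$ and $Q$. In particular, $\|g\|_*<\infty$. Writing $\nu=1-2/p$, we obtain for $\omega(u)>1$ that
\[
\|\pi(u)^{-1}g\|_*\lesssim\omega(u)^{1/2}\sup_{0<\nu\le1}\nu\,\omega(u)^{-\nu/2}\lesssim\frac{\omega(u)^{1/2}}{\log\omega(u)} .
\]
Since $G$ is not an IN group, there is a sequence with $\omega(u_k)\to\infty$. Hence the closure $X$ of $X_0=\Ga$ in the norm $\|\cdot\|_*$ satisfies (x1) and (x2). Theorem \ref{thm:generic} and Lemma \ref{lem:thin} finish the proof.
\end{proof}

\appendix
\section{Double coset volumes on nilpotent Lie groups}
Let $G$ be a connected, simply connected nilpotent Lie group, and let $|\cdot|$ be the word length defined by $Q$. Choose a basis $X_1,\dots,X_n$ of the Lie algebra $\mathfrak g$ adapted to the lower central series $\mathfrak g=\mathfrak g^{1}\supseteq\mathfrak g^{2}\supseteq\cdots$. Let $\nu_j$ be the largest integer with $X_j\in\mathfrak g^{\nu_j}$. By Guivarc'h's estimate \cite{Gu} (see also \cite{Br}),
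\begin{equation}\label{eq:guivarch}
1+|u|\asymp1+\max_j|x_j|^{1/\nu_j},\qquad u=\exp\Big(\sum_jx_jX_j\Big).
\end{equation}
The minors of the matrix $\Ad(u)$ are polynomials in $x_1,\dots,x_n$. Assign to $x_j$ the degree $\nu_j$, and define $\kappa$ to be the largest resulting degree of a minor. Then $\kappa\ge1$ if and only if $\Ad$ is nonconstant, that is, if and only if $G$ is nonabelian.

\begin{lemma}\label{lem:kappa}
For $\alpha\ge0$, we have $\omega\lesssim w_\alpha$ if and only if $\alpha\ge\kappa$. If $G$ has step two, then $\kappa=\max_{X\in\mathfrak g}\rank(\ad X)$.
\end{lemma}
\begin{proof}
The exponential map identifies $\mu$ with Lebesgue measure on $\mathfrak g$, and conjugation by $u$ with $\Ad(u)$. Both $Q$ and $Q^2$ lie between the images of two Euclidean balls centered at the origin. Let $s_1,\dots,s_n$ be the singular values of $\Ad(u)$, whose product is one. The intersection of a fixed ball with its image under $\Ad(u)$ has volume $\asymp\prod_i\min\{1,s_i\}$. By Lemma \ref{lem:omega}(ii),
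\begin{equation}\label{eq:singular}
\omega(u)\asymp\prod_i\max\{1,s_i\}=\max_{1\le k\le n}\big\|{\textstyle\bigwedge^k}\Ad(u)\big\|.
\end{equation}
The right-hand side is comparable to the largest modulus of a minor of $\Ad(u)$. So $\omega\lesssim w_\kappa$, by \eqref{eq:guivarch}.

Conversely, take a minor of degree $\kappa$ and a point $(x_j)$ where its part of top degree is nonzero. For $u_t=\exp(\sum_jt^{\nu_j}x_jX_j)$ and large $t$, we have $\omega(u_t)\gtrsim t^\kappa$ and $|u_t|\lesssim t$. Hence $\omega\lesssim w_\alpha$ fails for $\alpha<\kappa$.

In step two, $\Ad(\exp X)=I+\ad X$. The singular values of this matrix differ by at most one from those of $\ad X$. Thus \eqref{eq:singular} gives
\[
\omega(\exp X)\asymp\prod_i\max\{1,s_i(\ad X)\}.
\]
Since $\ad X$ depends only on the coordinates with $\nu_j=1$, we have $\|\ad X\|\lesssim1+|\exp X|$. This shows that $\kappa\le\max_X\rank(\ad X)$. For the reverse inequality, note that $\omega(\exp tX)\asymp t^{\rank(\ad X)}$ and $|\exp tX|\lesssim t$ as $t\to\infty$.
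\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
Vectors $h$ as in the statement exist by \cite[Lemma A.2]{PV}. Any such $h$ belongs to $\mathcal H_{w_\alpha,h}$ for all $\alpha\ge0$, so these spaces are nonzero. Assertion (ii) therefore follows from Lemma \ref{lem:kappa} and Theorem \ref{thm:threshold}(ii).

If $\alpha\ge\kappa\ge1$, then $\omega(u)+|u|\lesssim w_\alpha(u)$. Lemma \ref{lem:boundary} gives
\[
I'(K)\le\mu\big((\partial K)Q\big)\int_G|V_gh(u)|^2\big(|u|+2\omega(u)\big)\,d\mu(u)\lesssim\mu\big((\partial K)Q\big)\,\|V_gh\|_{L^2_{w_\alpha}}^2 .
\]
Assertion (i) now follows from Theorem \ref{thm:general}.
\end{proof}

\begin{example}
Let $N$ be the five-dimensional simply connected nilpotent group with nontrivial brackets $[X_5,X_4]=X_2$ and $[X_5,X_2]=[X_4,X_3]=X_1$. The form $X_1^*([\cdot,\cdot])$ is nondegenerate modulo the center $\R X_1$. By \cite{MW}, the group $N$ has representations that are square-integrable modulo the center. They define square-integrable projective representations of $G=N/Z(N)$, which is the product of $\R$ and the three-dimensional Heisenberg group. Here $\kappa=1$. Thus one finite moment of $|V_gh|^2$ gives the counting function estimate with a boundary error term, while no moment of order less than one implies even $D^+(\Lambda)>0$.
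\end{example}

\end{document}
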